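# A short proof of the diffusion limit for processor sharing with reneging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeser (2026) proved a functional central limit theorem for the overloaded multiclass proportional processor sharing queue with reneging. We give a short, self-contained proof under weaker hypotheses. The jobs interact only through one scalar function, the service clock. A fourth-moment bound for independent random variables shows that the noise is insensitive to Lipschitz perturbations of this clock of size $m^{-1/2}$. Gronwall's inequality shows that the true clock is such a perturbation of the fluid clock. The theorem then follows by linearization.

## 1. Introduction

**Previous results.** For processor sharing with general distributions and no reneging, Gromoll, Puha and Williams [5] proved a measure-valued fluid limit, and Gromoll [3] proved a diffusion limit. Gromoll and Kruk [4] treated deadlines that do not cause jobs to leave. With reneging, Gromoll, Robert and Zwart [6] obtained the single-class fluid limit. Loeser [10] extended this to several classes and proved the diffusion limit [10, Theorems 2.4–2.6]. To my knowledge, hers is the only previous proof of the diffusion limit.

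That proof first establishes the fluid limit by compactness in a space of measure-valued paths. It then proves tightness of a three-parameter martingale field, bounds the oscillations of the state by second-order expansions, and identifies subsequential limits. It relies on the companion paper [9] for the martingale decomposition, the multiparameter tightness argument, convergence of stochastic integrals, and a central limit theorem for renewal-driven systems.

**What is new.** The proof below needs none of these steps. It uses no martingale decomposition and no prior fluid limit theorem. Its one probabilistic estimate is a fourth-moment bound for a sum of independent bounded variables (Lemma 5). The limit equations are Loeser's, but the hypotheses are weaker:

- One continuous partial derivative of the tail functions replaces twice differentiable densities and distribution functions.
- No moments need be finite.
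- The arrivals need only satisfy a functional central limit theorem. They need not be renewal processes.

Sections 3–5 contain the whole proof. Section 6 checks that the theorem contains that of [10], and also recovers the fluid results of [10].

**Credits and tools.** The transport representation of the state comes from [5, 6, 10]. The splitting of the noise into initial, arrival and service terms is used in [10] and is classical for infinite-server queues [8, 12]. Controlling an $m^{-1/2}$ perturbation by a finite net is an idea from the theory of residual empirical processes [1, 7].

We use the Lindeberg, Donsker and continuous mapping theorems, and the following two standard results.

*Kolmogorov's criterion* [2, Theorem 12.3]. Continuous processes $X^m$ are tight in $C[0,T]$ if $X^m(0)$ is tight and $\mathbb E|X^m(t)-X^m(s)|^4\le C|t-s|^2$.

*Mitoma's theorem* [11, Theorems 4.1 and 5.3(2), Remark R.2.2]. Let $X^m$ be càdlàg processes in the dual of a nuclear Fréchet space. Suppose that each sequence of real processes $\langle\phi,X^m\rangle$ is tight, and that all vectors $(\langle\phi_k,X^m(t_k)\rangle)_{k\le n}$ converge in law. Then $X^m$ is tight and converges in law in the Skorokhod space. As in [10], this is used only to pass from test functions to distributions.

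## 2. The model and the theorem

### Conventions

Let $E=(0,\infty)^2$, and give $\mathbb R^2$ the maximum norm. **Functions on $E$ are extended by zero to $\mathbb R^2$.** Thus $\mathbf 1$ is the indicator of $E$. Let $\mathscr S$ be the space of restrictions to $E$ of Schwartz functions, and put $\mathcal F=\mathscr S\cup\{\mathbf 1\}$. Each $f\in\mathcal F$ is bounded and Lipschitz on $E$, but may jump across the axes.

Write $\|x\|_t=\sup_{s\le t}|x(s)|$, and let $w(x,\delta)$ be the modulus of continuity. For random functions on $\mathbb R_+$ or $\mathbb R_+^2$, the notation $X^m\Rightarrow X$ means that $X$ is continuous, the finite-dimensional distributions converge, and $X^m$ is *asymptotically equicontinuous*: on each compact set,
$$\lim_{\delta\to0}\limsup_m\mathbb P\big(w(X^m,\delta)>\eta\big)=0\qquad\text{for all }\eta>0.$$
This is weak convergence in the locally uniform topology [13, Chapters 1.3, 1.5 and 1.6]. For càdlàg processes it is the same as $J_1$ convergence to a continuous limit. Suprema over uncountable families are understood in outer probability.

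### The model

We describe the $m$th system directly in fluid scale: time and patience are measured in units of $m$, and each job has mass $1/m$. There are $J$ classes, with weights $p_j>0$ summing to one. Jobs of class $j$ arrive at times $\tau^m_{j1}\le\tau^m_{j2}\le\cdots$, which tend to infinity, and
$$A^m_j(t)=m^{-1}\#\{i:\tau^m_{ji}\le t\}.$$
The $i$th job carries a *mark* $\xi_{ji}=(v_{ji},\ell_{ji})\in E$, consisting of its service requirement and its patience. The state $Z^m_j(t)$ puts mass $1/m$ at the residual mark of each class $j$ job present. A job leaves when its residual mark leaves $E$.

A *clock* is a continuous nondecreasing function $g$ with $g(0)=0$. Under the clock $g$, a class $j$ mark decreases during $[s,t]$ by
$$\sigma^g_j(s,t)=\big(p_j[g(t)-g(s)],\ t-s\big).$$
The queue runs on the clock
$$G^m(t)=\int_0^t\frac{1_{\{L^m(u)>0\}}}{L^m(u)}\,du,\qquad L^m=\sum_jp_j\langle\mathbf 1,Z^m_j\rangle .$$
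That is, for bounded measurable $f$ on $E$,
$$\langle f,Z^m_j(t)\rangle=\big\langle f(\cdot-\sigma_j^{G^m}(0,t)),Z^m_j(0)\big\rangle+\frac1m\sum_{i:\,\tau^m_{ji}\le t}f\big(\xi_{ji}-\sigma_j^{G^m}(\tau^m_{ji},t)\big).\tag{1}$$

### Hypotheses

The limiting data are rates $\alpha_j>0$, probability measures $\vartheta_j$ on $E$, and finite measures $\nu_j$ on $E$. For $a\in\mathbb R_+^2$ put
$$P_jf(a)=\langle f(\cdot-a),\vartheta_j\rangle,\qquad Q_jf(a)=\langle f(\cdot-a),\nu_j\rangle .$$
The fluctuations of the arrivals and of the initial state are
$$\hat A^m_j(t)=\sqrt m\,(A^m_j(t)-\alpha_jt),\qquad F^m_{jf}(a)=\sqrt m\,\langle f(\cdot-a),Z^m_j(0)-\nu_j\rangle .$$

**(H1)** The marginals of $\vartheta_j$ and $\nu_j$ have Lipschitz distribution functions, some $\nu_j$ is nonzero, and $\rho:=\sum_j\alpha_j\int v\,\vartheta_j(dv,d\ell)\in(1,\infty]$.

**(H2)** The marks are independent, and $\xi_{ji}$ has law $\vartheta_j$. They are independent of the $\sigma$-field $\mathcal A^m$ generated by the arrival times and the initial state.

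**(H3)** $(\hat A^m_j,F^m_{jf})\Rightarrow(\hat A_j,F_{jf})$, jointly over $j$ and any finite set of $f\in\mathcal F$.

**(H4)** The tail functions $P_j\mathbf 1$ and $Q_j\mathbf 1$ have a partial derivative $\partial_1$ in the first variable that is continuous on $\mathbb R_+^2$.

### The limit

For a clock $g$ define
$$\Phi_{jf}[g](t)=Q_jf(\sigma^g_j(0,t))+\alpha_j\int_0^tP_jf(\sigma^g_j(s,t))\,ds,\qquad \Lambda[g]=\sum_jp_j\Phi_{j\mathbf 1}[g].$$
The fluid clock $G$ and the fluid state $\zeta$ are given by
$$G(t)=\int_0^t\frac{du}{L(u)},\qquad L=\Lambda[G]>0,\qquad\langle f,\zeta_j(t)\rangle=\Phi_{jf}[G](t).\tag{2}$$
Lemma 3 shows that (2) has a unique solution. Write $\sigma_j=\sigma_j^G$ and
$$\hat Z^m=\sqrt m(Z^m-\zeta),\qquad\hat L^m=\sqrt m(L^m-L),\qquad\hat G^m=\sqrt m(G^m-G).$$
The derivative of $\Phi_{jf}$ at $G$ is the following linear map, whose kernels exist by Lemma 2:
$$\Phi'_{jf}h(t)=p_jh(t)\,\partial_1Q_jf(\sigma_j(0,t))+\alpha_jp_j\int_0^t[h(t)-h(s)]\,\partial_1P_jf(\sigma_j(s,t))\,ds .$$

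Let $(Y_{jf})$ be a centered Gaussian family, independent of $(\hat A,F)$ and independent across classes, with
$$\operatorname{Cov}\big(Y_{jf}(t),Y_{j\tilde f}(\tilde t)\big)=\alpha_j\int_0^{t\wedge\tilde t}\operatorname{Cov}\Big(f(\xi_{j1}-\sigma_j(s,t)),\ \tilde f(\xi_{j1}-\sigma_j(s,\tilde t))\Big)\,ds.\tag{3}$$
The proof shows that it has a continuous version. The driving noise is
$$U_{jf}(t)=F_{jf}(\sigma_j(0,t))+\int_0^tP_jf(\sigma_j(s,t))\,d\hat A_j(s)+Y_{jf}(t).\tag{4}$$
The integral is defined by integration by parts, as in (10) below. It is the Wiener integral when $\hat A_j$ is a Brownian motion.

**Theorem 1.** *Assume (H1)–(H4), and let $\mathcal F_0\subset\mathcal F$ be a finite set containing $\mathbf 1$. The processes $U_{jf}$ are continuous. For each realization of them, the system*
$$X_{jf}=U_{jf}+\Phi'_{jf}\hat G,\qquad\hat L=\sum_jp_jX_{j\mathbf 1},\qquad\hat G(t)=-\int_0^t\frac{\hat L(u)}{L(u)^2}\,du\tag{5}$$
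*has a unique continuous solution. Jointly over $j\le J$ and $f\in\mathcal F_0$,*
$$\big(\langle f,\hat Z^m_j\rangle,\ \hat L^m,\ \hat G^m\big)\Rightarrow\big(X_{jf},\ \hat L,\ \hat G\big).$$
*Moreover, $\hat Z^m$ is tight and converges in law in $D([0,\infty),(\mathscr S')^J)$. The projections $\langle f,\hat Z_j\rangle$ of its limit have the joint law of the $X_{jf}$.*

From now on fix $T>0$ and write $\|\cdot\|=\|\cdot\|_T$. Constants $C$ may depend on $T$, the limiting data and the test functions, but never on $m$.

## 3. Two deterministic lemmas

**Lemma 2.** *Assume (H1).*

*(a) Let $f$ be bounded and Lipschitz on $E$. For $a\in\mathbb R_+^2$ and $r>0$ there is a function $e_{a,r}$ such that*
$$\sup_{|b-a|\le r}|f(\xi-b)-f(\xi-a)|\le e_{a,r}(\xi)\le C,\qquad\langle e_{a,r},\vartheta_j+\nu_j\rangle\le Cr .$$
*In particular, $P_jf$ and $Q_jf$ are Lipschitz.*

*(b) Under (H4), $\partial_1P_jf$ and $\partial_1Q_jf$ exist and are continuous for every $f\in\mathcal F$.*

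*Proof.* (a) Suppose $|b-a|\le r$. If exactly one of $\xi-a$ and $\xi-b$ lies in $E$, then some coordinate of $\xi-a$ has absolute value at most $r$. So we may take
$$e_{a,r}(v,\ell)=C\big(r\wedge1+1_{\{|v-a_1|\le r\}}+1_{\{|\ell-a_2|\le r\}}\big).$$
Both strips have measure at most $Cr$ by (H1).

(b) For $f\in\mathscr S$ and $(x,y)\in E$, with boundary values taken as limits from $E$,
$$f(x,y)=f(0,0)+\int_0^x\partial_1f(u,0)\,du+\int_0^y\partial_2f(0,u)\,du+\int_0^x\!\!\int_0^y\partial_1\partial_2f .$$
Hence $f=\int\mathbf 1(\cdot-b)\,\mu_f(db)$ for a finite signed measure $\mu_f$ on $\mathbb R_+^2$, and so $P_jf(a)=\int P_j\mathbf 1(a+b)\,\mu_f(db)$. Since $\partial_1P_j\mathbf 1$ is bounded and continuous, we may differentiate under the integral and the result is continuous. The same applies to $Q_j$. ∎

By (a), any two clocks satisfy
$$\|\Phi_{jf}[g]-\Phi_{jf}[\tilde g]\|_t\le C\|g-\tilde g\|_t,\qquad t\le T.\tag{6}$$

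**Lemma 3.** *Under (H1), equation (2) has a unique solution, and $\inf_{t\ge0}L(t)>0$.*

*Proof.* Let $\varepsilon>0$. By (6) and Picard iteration, exactly one clock $G$ solves the truncated equation $G'=1/(\Lambda[G]\vee\varepsilon)$. We show that $\Lambda[G]\ge\varepsilon$ when $\varepsilon$ is small.

Choose $\delta\in(0,1]$ with $\sum_jp_j\nu_j((\delta,\infty)^2)\ge\delta$. As long as $t\le\delta$ and $G(t)\le\delta$, the initial term gives $\Lambda[G](t)\ge\delta$, and hence $G'(t)\le1/\delta$. Thus $\Lambda[G]\ge\delta$ on $[0,\delta^2]$, whatever the value of $\varepsilon$.

For $t\ge\delta^2$, the arrival term and the bound $G'\le1/\varepsilon$ give
$$\Lambda[G](t)\ge\sum_jp_j\alpha_j\int_0^{\delta^2}P_j\mathbf 1(p_ju/\varepsilon,u)\,du=\varepsilon\sum_j\alpha_j\,\mathbb E\min\Big\{v_{j1},\ \frac{p_j(\ell_{j1}\wedge\delta^2)}{\varepsilon}\Big\}.$$
As $\varepsilon\downarrow0$ the last sum increases to $\rho>1$. So for small $\varepsilon\le\delta$ we have $\Lambda[G]\ge\varepsilon$ everywhere, and $G$ solves (2).

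On $[0,T]$, any two solutions of (2) solve the truncated equation for a common $\varepsilon$, so they coincide. ∎

Fix $c>0$ with $L\ge2c$.

## 4. Freezing the clock

For every clock $g$ define
$$U^m_{jf}[g](t)=F^m_{jf}(\sigma_j^g(0,t))+\int_{[0,t]}P_jf(\sigma_j^g(s,t))\,d\hat A^m_j(s)+M^m_{jf}[g](t),\tag{7}$$
where $\hat A^m_j(0-)=0$ and
$$M^m_{jf}[g](t)=\frac1{\sqrt m}\sum_{i:\,\tau^m_{ji}\le t}\Big(f\big(\xi_{ji}-\sigma^g_j(\tau^m_{ji},t)\big)-P_jf\big(\sigma^g_j(\tau^m_{ji},t)\big)\Big).$$
The value $U^m_{jf}[g](t)$ depends on $g$ only through its restriction to $[0,t]$. Rearranging (1) gives the pathwise identity
$$\langle f,\hat Z^m_j\rangle=\sqrt m\big(\Phi_{jf}[G^m]-\Phi_{jf}[G]\big)+U^m_{jf}[G^m].\tag{8}$$

The difficulty is that $G^m$ depends on the marks. We avoid it by proving an estimate that holds uniformly over a deterministic set of clocks.

Let $\mathcal H_K$ be the set of $K$-Lipschitz functions $h$ on $[0,T]$ with $h(0)=0$. It is compact in the uniform norm. Since $G'$ is bounded away from zero on $[0,T]$, the function $G+h/\sqrt m$ is a clock for all $h\in\mathcal H_K$ once $m$ is large.

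**Proposition 4.** *Assume (H1)–(H3).*

*(i) For every $K$,*
$$\Delta^m_K:=\max_{j\le J,\,f\in\mathcal F_0}\ \sup_{h\in\mathcal H_K}\big\|U^m_{jf}[G+h/\sqrt m]-U^m_{jf}[G]\big\|\to0\quad\text{in probability.}$$

*(ii) $U^m_{jf}[G]\Rightarrow U_{jf}$, jointly over $j\le J$ and $f\in\mathcal F_0$.*

In the rest of this section we drop the indices $j,f$ where possible, and constants may also depend on $K$.

**Lemma 5.** *Let $f$ be bounded and Lipschitz on $E$, and let $n\le(\alpha T+1)m$. For $\mathbf a=(a_i)\in(\mathbb R_+^2)^n$ put*
$$S(\mathbf a)=m^{-1/2}\sum_{i\le n}\big(f(\xi_i-a_i)-Pf(a_i)\big).$$
*Fix a deterministic $\mathbf a$ and $r\ge1/m$, and write $|\mathbf b-\mathbf a|=\max_i|b_i-a_i|$.*

*(a) For each deterministic $\mathbf b$ with $|\mathbf b-\mathbf a|\le r$, we have $\mathbb E|S(\mathbf b)-S(\mathbf a)|^4\le Cr^2$.*

*(b) There is a random variable $\eta$ with $\mathbb E\eta^4\le Cr^2$ such that*
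$$\sup_{|\mathbf b-\mathbf a|\le r}|S(\mathbf b)-S(\mathbf a)|\le Cr\sqrt m+|\eta| .$$

*Proof.* Let $\chi_1,\dots,\chi_n$ be independent, with $|\chi_i|\le C$ and $\mathbb E|\chi_i|\le Cr$. Put $\bar\chi_i=\chi_i-\mathbb E\chi_i$. Then
$$\mathbb E\Big(m^{-1/2}\sum_i\bar\chi_i\Big)^4\le m^{-2}\Big(\sum_i\mathbb E\bar\chi_i^4+3\Big(\sum_i\mathbb E\bar\chi_i^2\Big)^2\Big)\le C\Big(\frac rm+r^2\Big)\le Cr^2.\tag{9}$$
By Lemma 2(a) this applies to $\chi_i=f(\xi_i-b_i)-f(\xi_i-a_i)$, which proves (a).

It also applies to $\chi_i=e_{a_i,r}(\xi_i)$. With this choice, the supremum in (b) is at most
$$m^{-1/2}\sum_i(\chi_i+\mathbb E\chi_i)\le m^{-1/2}\sum_i\bar\chi_i+Cr\sqrt m .$$
Take $\eta=m^{-1/2}\sum_i\bar\chi_i$. ∎

**Proof of Proposition 4.** We treat the three terms of (7) in turn. Throughout, $g=G+h/\sqrt m$ with $h\in\mathcal H_K$. These clocks have a common Lipschitz constant, and $\|g-G\|\le C/\sqrt m$.

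*The initial term.* Replacing $G$ by $g$ changes this term by at most $w(F^m,C/\sqrt m)$, where the modulus is taken on a fixed compact set. This tends to zero in probability by (H3).

*The arrival term.* By Lemma 2(a), $k^g_t(s)=Pf(\sigma^g(s,t))$ is bounded and Lipschitz in $(s,t)$, uniformly in $g$. For $x$ of bounded variation with $x(0-)=0$,
$$I^gx(t):=\int_{[0,t]}k^g_t\,dx=k^g_t(t)\,x(t)-\int_0^tx(s)\,\partial_sk^g_t(s)\,ds.\tag{10}$$
The right side defines $I^gx$ for every càdlàg $x$, and shows that $\|I^gx\|\le C\|x\|$.

Let $x_N$ be the polygonal interpolation of $x$ on $N$ equal steps. Then $\|x-x_N\|\le w(x,T/N)$, and $x_N$ has variation at most $2N\|x\|$. Since $|k^g_t-k^G_t|\le C/\sqrt m$, splitting $x=(x-x_N)+x_N$ gives
$$\|I^gx-I^Gx\|\le Cw(x,T/N)+CN\|x\|/\sqrt m .$$
Take $x=\hat A^m$, and let $m\to\infty$ and then $N\to\infty$. This proves (i) for the arrival term. Note also that each $I^Gx_N$ is continuous, so $I^Gx$ is continuous whenever $x$ is.

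*The mark term.* Condition on $\mathcal A^m$. We may work on the $\mathcal A^m$-measurable event that $n:=mA^m(T)\le(\alpha T+1)m$, whose probability tends to one. All moment bounds below are uniform in the arrival times.

Put $a_i^g(t)=\sigma^g(\tau_i^m\wedge t,t)$, so that a job has shift zero until it arrives. Let $W^m(u)=m^{-1/2}\sum_{i\le mu}(f(\xi_i)-Pf(0))$. Then
$$M^m[g](t)=S(\mathbf a^g(t))-\big[W^m(A^m(T))-W^m(A^m(t))\big].\tag{11}$$
The bracket does not depend on $g$. It is asymptotically equicontinuous, by Donsker's theorem and the uniform convergence $A^m(t)\to\alpha t$.

It remains to study $S(h,t):=S(\mathbf a^{G+h/\sqrt m}(t))$. The shift vectors at $(h,t)$ and $(h_0,t_0)$ differ by at most
$$C\big(|t-t_0|+\|h-h_0\|/\sqrt m\big).\tag{12}$$
Divide $[0,T]$ into $\lceil m^{2/3}\rceil$ equal steps, and let $\tilde S^m$ be the polygonal interpolation of $S(0,\cdot)$ on this grid. We claim that
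$$\sup_{h\in\mathcal H_K,\ t\le T}|S(h,t)-\tilde S^m(t)|\to0\quad\text{in probability.}\tag{13}$$

Fix $\varepsilon\in(0,1)$ and a finite $\varepsilon$-net of $\mathcal H_K$. For large $m$ the mesh of the grid lies between $1/m$ and $\varepsilon/\sqrt m$. For each net point $h_0$ and grid point $t_0$, consider two random variables:

- the difference $S(h_0,t_0)-S(0,t_0)$;
- the variable $\eta$ of Lemma 5(b), for the shift vector at $(h_0,t_0)$ and $r=C\varepsilon/\sqrt m$.

There are $O(m^{2/3})$ such variables. By (12) and Lemma 5, each has fourth moment $O(1/m)$. Hence the maximum $\Xi^m$ of their absolute values satisfies $\mathbb E(\Xi^m)^4=O(m^{-1/3})$.

Given $(h,t)$, choose a net point $h_0$ within $\varepsilon$ of $h$, and let $t_0$ be either endpoint of a grid interval containing $t$. Passing through $S(h_0,t_0)$ gives
$$|S(h,t)-S(0,t_0)|\le C\varepsilon+2\,\Xi^m,$$
where $C$ does not depend on $\varepsilon$. Since $\tilde S^m(t)$ is a convex combination of the two values $S(0,t_0)$, and $\varepsilon$ is arbitrary, (13) follows.

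Comparing (13) at $h$ and at $0$ completes the proof of (i).

*Proof of (ii).* By (12) and Lemma 5(a),
$$\mathbb E|\tilde S^m(t)-\tilde S^m(s)|^4\le C|t-s|^2$$
for grid points $s,t$. Linearity on each step and Minkowski's inequality extend this to all $s,t$. Also $\mathbb E\tilde S^m(0)^2\le C$. So $\tilde S^m$ is tight by Kolmogorov's criterion. By (11) and (13), $M^m[G]$ is asymptotically equicontinuous.

Given $\mathcal A^m$, the processes $M^m_{jf}[G]$ are independent across classes. Within class $j$, their conditional covariance is (3) with $dA^m_j(s)$ in place of $\alpha_j\,ds$. The integrand is continuous in $s$ by Lemma 2(a), so the conditional covariances converge in probability to (3).

A linear combination of finitely many values $M^m_{jf}[G](t)$ is, given $\mathcal A^m$, a sum of independent centered terms bounded by $C/\sqrt m$. By Lindeberg's theorem, its conditional characteristic function converges in probability to the characteristic function of the same combination of the $Y_{jf}(t)$. This limit is nonrandom, and $(\hat A^m,F^m)$ is $\mathcal A^m$-measurable. So the joint characteristic functions factorize in the limit.

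Together with asymptotic equicontinuity, this shows that $Y$ has a continuous version and that
$$(\hat A^m,F^m,M^m[G])\Rightarrow(\hat A,F,Y),$$
with $Y$ independent of $(\hat A,F)$. By (7) and (10), $U^m[G]$ is the image of the left side under a fixed bounded linear map that preserves continuity. This proves (ii). ∎

## 5. Proof of Theorem 1

Put $V^m[g]=\sum_jp_jU^m_{j\mathbf 1}[g]$. By (8),
$$\hat L^m=\sqrt m\,(\Lambda[G^m]-\Lambda[G])+V^m[G^m].$$
Suppose that $L^m\ge c$ on $[0,\theta)$, where $\theta\le T$. For $t\le\theta$ we then have
$$\hat G^m(t)=-\int_0^t\frac{\hat L^m(u)}{L^m(u)L(u)}\,du.\tag{14}$$
With (6), this gives $|\hat L^m(t)|\le C\int_0^t|\hat L^m(u)|\,du+|V^m[G^m](t)|$. By Gronwall's inequality,
$$\|\hat L^m\|_\theta\le C_0\|V^m[G^m]\|_\theta ,\tag{15}$$
where $C_0$ depends only on $T$ and the limiting data.

**Step 1: the true clock is an admissible perturbation.** Fix $R>0$, put $K=R/c^2$, and let
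$$\theta=T\wedge\inf\{t:|\hat L^m(t)|>R\}.$$
For large $m$ we have $L^m\ge2c-R/\sqrt m\ge c$ on $[0,\theta)$. By (14), the function $h=\hat G^m(\cdot\wedge\theta)$ belongs to $\mathcal H_K$, and $G^m=G+h/\sqrt m$ on $[0,\theta]$. Because $\Delta^m_K$ is a supremum over all of $\mathcal H_K$, it controls this random $h$ as well. So (15) gives
$$\|\hat L^m\|_\theta\le C_0\big(\|V^m[G]\|+\Delta^m_K\big).$$
If $\|\hat L^m\|>R$, then $|\hat L^m(\theta)|\ge R$ by right continuity. Proposition 4(i) therefore yields
$$\limsup_m\mathbb P\big(\|\hat L^m\|>R\big)\le\limsup_m\mathbb P\big(\|V^m[G]\|+1\ge R/C_0\big).$$
The constant $C_0$ does not depend on $R$, so the right side tends to zero as $R\to\infty$, by Proposition 4(ii). Thus, for large $R$ and $m$, with probability arbitrarily close to one,
$$\|\hat L^m\|\le R\quad\text{and}\quad\hat G^m\in\mathcal H_{R/c^2}.$$

**Step 2: linearization.** By Lemma 2(b), $\partial_1P_jf$ and $\partial_1Q_jf$ are uniformly continuous on compact sets. Changing the clock changes only the first coordinate of $\sigma_j^g$. So the mean value theorem gives, for every $K$,
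$$\sup_{h\in\mathcal H_K}\big\|\sqrt m\big(\Phi_{jf}[G+h/\sqrt m]-\Phi_{jf}[G]\big)-\Phi'_{jf}h\big\|\to0 .$$
Let $\Gamma x(t)=-\int_0^tx(u)L(u)^{-2}\,du$. By Step 1 and Proposition 4(i), equations (8) and (14) become
$$\langle f,\hat Z^m_j\rangle=U^m_{jf}[G]+\Phi'_{jf}\hat G^m+o_P(1),\qquad\hat G^m=\Gamma\hat L^m+o_P(1),\tag{16}$$
uniformly on $[0,T]$.

**Step 3: solving the linear equation.** The operator $B=\sum_jp_j\Phi'_{j\mathbf 1}\Gamma$ maps càdlàg functions to continuous ones, and $|Bx(t)|\le C\int_0^t|x(u)|\,du$. Hence $\|B^n\|\le(CT)^n/n!$. So $\mathrm{Id}-B$ has the bounded inverse $\sum_{n\ge0}B^n$ for the uniform norm, and this inverse preserves continuity.

The system (5) is therefore equivalent to
$$\hat L=(\mathrm{Id}-B)^{-1}\sum_jp_jU_{j\mathbf 1},\qquad\hat G=\Gamma\hat L,\qquad X_{jf}=U_{jf}+\Phi'_{jf}\hat G .$$
It has a unique continuous solution, which is a bounded linear function of $U$. By (16), the vector $(\langle f,\hat Z^m_j\rangle,\hat L^m,\hat G^m)$ equals the same function of $U^m[G]$, up to $o_P(1)$. Proposition 4(ii) and the continuous mapping theorem give the joint convergence on $[0,T]$, and $T$ was arbitrary.

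Finally, $\mathscr S^J$ is a nuclear Fréchet space, and we have just verified both hypotheses of Mitoma's theorem for $\hat Z^m$. This proves the last assertion. ∎

## 6. Recovering the statements of [10]

This section translates between the two formulations. It is not used in the proof of Theorem 1.

### 6.1 Hypotheses

The diffusion theorems of [10] are proved under Assumption 1 of that paper and an extra smoothness condition. The condition is that each $\mu\in\{\vartheta_j,\nu_j\}$ has a density in $C_b^2(\mathbb R_+^2)$, and that $H_\mu(x,y):=\mu([0,x]\times(y,\infty))$ is in $C_b^2(\mathbb R_+^2)$.

Hypotheses (H1) and (H2) are contained in Assumption 1(i)–(iii) and (vi). Hypothesis (H4) holds because the tail function of $\mu$ is $H_\mu(\infty,y)-H_\mu(x,y)$.

For (H3), Assumption 1(vi) gives locally uniform convergence in probability of $F^m_{jf}$ to a continuous limit. The translate is written there as $f((\cdot-x)^+,(\cdot-y)^+)$. We read $f$ as zero on the axes, so that departed jobs are not counted. This is how the assumption is used in the decomposition of the state in [10].

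Assumption 1(vii) says that each $\hat A^m_j$ converges to a Brownian motion. To get joint convergence, note that $\sqrt m\,\tau^m_{j1}\to0$ in probability by (iv). Hence $\hat A^m_j$ differs by $o_P(1)$, locally uniformly, from
$$t\mapsto\sqrt m\,\big(A^m_j(\tau^m_{j1}+t)-\alpha_jt\big).$$
These processes depend only on the interarrival times after the first arrival. By (ii) they are independent of each other and of the initial state. So (H3) holds, with Brownian motions that are independent of each other and of $F$.

The hypotheses of Theorem 1 are strictly weaker. For example, they allow $P_j\mathbf 1(x,y)=(1+x)^{-3/2}(1-y)^+$, for which the service time has infinite variance and the joint density is discontinuous.

### 6.2 The limit equations

Under the smoothness condition of [10], let $\varphi$ be the density of $\vartheta_j$. Then
$$\partial_1P_jf(a)=\int_Ef(\xi)\,\partial_1\varphi(\xi+a)\,d\xi\quad(f\in\mathscr S),\qquad\partial_1P_j\mathbf 1(x,y)=-\int_y^\infty\varphi(x,u)\,du,$$
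and likewise for $Q_j$. The first formula is differentiation under the integral. For the second, write $H=H_{\vartheta_j}$ and let $y'\to\infty$ in
$$\partial_1H(x,y)-\partial_1H(x,y')=\int_y^{y'}\varphi(x,u)\,du.$$
Here $\partial_1H(x,y')\to0$, because $H(\cdot,y')\to0$ uniformly and $\partial_1^2H$ is bounded.

With these formulas, (4) is the noise of [10, Definition 2.3], and (5) is the system of [10, Definition 2.4 and Theorem 2.6]. Theorem 1 thus gives the tightness, uniqueness and characterization statements of [10, Theorems 2.4–2.6].

In [10, Theorem 2.3], $Y_{jf}(t)$ appears as the diagonal of a Gaussian field $Y_{jf}(r,t)$, $r\le t$. Its covariance is (3) with upper limit $r\wedge\tilde r$. Only the diagonal enters the limit, but the whole field has a continuous version as well. Indeed, by Lemma 2(a) its increments have variance at most $C(|r-\tilde r|+|t-\tilde t|)$, so Kolmogorov's continuity theorem applies.

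### 6.3 The centering

In [10], a fluid model solution is a weakly continuous path $\zeta$ that starts at $\nu$, does not charge the axes, has $L=\sum_jp_j\langle\mathbf 1,\zeta_j\rangle>0$, and satisfies
$$\frac d{dt}\langle f,\zeta_j(t)\rangle=-\Big\langle\frac{p_j}{L(t)}\partial_1f+\partial_2f,\ \zeta_j(t)\Big\rangle+\alpha_j\langle f,\vartheta_j\rangle\tag{17}$$
for all $f\in C_b^1(\mathbb R_+^2)$ that vanish on the axes together with their first derivatives.

The path defined by (2) is such a solution. It is weakly continuous by Lemma 2(a). The zero extension of such an $f$ is in $C_b^1(\mathbb R^2)$, so differentiating $\Phi_{jf}[G](t)$ gives (17).

Conversely, let $\tilde\zeta$ be any solution, with weighted mass $\tilde L$, and put $g(t)=\int_0^tdu/\tilde L(u)$. Fix $t$ and $f\in C_c^\infty(E)$, and for $s,u\in[0,t]$ set
$$\Psi(s,u)=\langle f(\cdot-\sigma^g_j(s,t)),\tilde\zeta_j(u)\rangle.$$
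Both partial derivatives of $\Psi$ are continuous, and the second is given by (17). On the diagonal the transport terms cancel, leaving
$$\frac d{ds}\Psi(s,s)=\alpha_jP_jf(\sigma^g_j(s,t)).$$
Integrating gives $\langle f,\tilde\zeta_j(t)\rangle=\Phi_{jf}[g](t)$. Both sides are integrals of $f$ against finite measures on $E$, so the identity extends to all bounded measurable $f$. Taking $f=\mathbf 1$ shows that $g$ solves (2). Hence $g=G$ and $\tilde\zeta=\zeta$.

So our centering is that of [10], and [10, Theorem 2.1] is recovered.

### 6.4 The fluid limit

The same estimates give the fluid limit [10, Theorem 2.2], without (H3) or (H4).

**Proposition 6.** *Assume (H1) and (H2). Suppose that, in probability, $A^m_j(t)\to\alpha_jt$ locally uniformly and $Z^m_j(0)\to\nu_j$ weakly. Then $Z^m\to\zeta$ in probability in the Skorokhod space of measure-valued paths.*

*Proof.* Let $f$ be bounded and Lipschitz on $E$, and let $\mathcal K$ be the compact set of $(1/c)$-Lipschitz clocks on $[0,T]$. We first show that
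$$\sup_{g\in\mathcal K}m^{-1/2}\|U^m_{jf}[g]\|\to0\quad\text{in probability.}\tag{18}$$
By (10), the arrival term contributes at most $C\sup_{t\le T}|A^m_j(t)-\alpha_jt|$.

For the other two terms, take a finite $r$-net of $\mathcal K\times[0,T]$. The functions $f(\cdot-a)$ and $e_{a,Cr}$ are bounded and $\nu_j$-almost everywhere continuous. So the initial term contributes $o_P(1)$ at the net points, and at most $Cr+o_P(1)$ overall by Lemma 2(a). In (11), the bracket is uniformly $O_P(1)$, and $S$ has bounded variance at each net point. By Lemma 5(b), the mark term also contributes at most $Cr+o_P(1)$. Letting $r\to0$ proves (18).

Now let $\theta=T\wedge\inf\{t:|L^m(t)-L(t)|>c\}$. Then $G^m(\cdot\wedge\theta)\in\mathcal K$. The pathwise bound (15), which uses only (H1), combines with (18) to give $\|L^m-L\|_\theta\to0$ in probability. By right continuity, $\mathbb P(\theta=T)\to1$. By (14), $\|G^m-G\|\to0$ in probability.

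Equations (6), (8) and (18) now give $\|\langle f,Z^m_j-\zeta_j\rangle\|\to0$ in probability. Countably many bounded Lipschitz functions generate the weak topology, so the proposition follows. ∎
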